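# Exact Onset of Phase Ordering in Lattices of Steep Chaotic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diffusively coupled band-chaotic maps on the square lattice freeze at weak coupling and coarsen above a threshold $g_{\rm e}$, so far known only from fits to simulations. We determine $g_{\rm e}$ exactly for the steep members of a family of continuous maps that contains the one studied by Lemaître and Chaté. The persistence probability has a positive limit for $g\le g_{\rm e}$, while at every larger coupling each spin almost surely flips infinitely often. Flat walls depin at $2g_{\rm e}$. Just above $g_{\rm e}$, the time needed to move a corner diverges like $\exp[C\ln^2(g-g_{\rm e})]$, with $C$ explicit. For a second family of maps, we prove that droplets shrink with the normal growth exponent $1/2$, independently of $g$.

---

Coupled map lattices (CMLs) can sustain long-range order and collective motion even though every site is chaotic [1]. This requires a large enough coupling $g$. When the local map has two chaotic bands and $g$ is small, walls between the bands are pinned, and the number of attractors is exponential in the volume, as in other weakly coupled bistable networks [2].

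Lemaître and Chaté [3] located the boundary $g_{\rm e}$ between these regimes by simulating phase ordering. Their criterion was the persistence $p(t)$, the probability that a site has not changed band up to time $t$, which saturates below $g_{\rm e}$ and decays to zero above it. They fitted the persistence exponent $\theta$ and the domain growth exponent $\phi$ to powers of $g-g_{\rm e}$, and found $g_{\rm e}\simeq0.169$ for their main example. Larger simulations by Kockelkoren, Lemaître and Chaté [4] then indicated a slow crossover to $\phi=1/2$, with a prefactor vanishing like $(g-g_{\rm e})^{0.52}$ and $g_{\rm e}\simeq0.171$. Rigorous work has dealt with a different question, the uniqueness of the physical invariant measure at weak coupling [5] and its failure for specially built maps and couplings [6,7]. To our knowledge, the existence of a sharp pinning threshold, the behavior near it, and the growth law have not been proved for any chaotic CML with the coupling of [3].

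This Letter proves results on all three points for that coupling. Theorem 1 gives $g_{\rm e}$ in closed form and classifies the frozen patterns at every $g$. Theorem 2 gives the critical slowing down, which is not a power law. Theorem 3 gives $\phi=1/2$ for droplets. The main tool is a decomposition of space-time into lines on which the dynamics is one-dimensional, and it needs no weak-coupling assumption. As in [7], the local map must have many branches. Our formula for $g_{\rm e}$ therefore covers the bands used in [3], but not the slope $1.9$ simulated there.

The model is defined on $\mathbb Z^2$, with unit vectors $e_1,e_2$, by

$$X_r^{t+1}=(1-4g)\,Y_r^t+g\sum_{|e|=1}Y_{r+e}^t,\qquad Y_r^t=S(X_r^t),\qquad 0<g\le\tfrac14 .\tag{1}$$

Fix $0<a<b$ and $\mu>1$, and put $\ell=(b-a)/\mu$. The local map $S$ is odd, with

$$S(X)=\begin{cases}\mu X,&0\le X\le a/\mu,\\ a+\mu\,{\rm dist}\,(X-a/\mu,\;2\ell\mathbb Z),&X\ge a/\mu .\end{cases}\tag{2}$$

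Thus $S$ rises from $0$ to $b$ and then zigzags between $b$ and $a$ with slopes $\pm\mu$. The bands $I^\pm=\pm[a,b]$ are invariant, and all variables stay in $[-b,b]$. For $\mu<2$, $b=\mu/3$ and $a=\mu(2-\mu)/3$, this is the Miller–Huse-type map [8] of [3], restricted to $[-b,b]$. Its bands have $b=10a$ at $\mu=1.9$. Spins are defined by $\sigma_r^t={\rm sign}\,X_r^t$.

Initial values are independent and lie in $I^+\cup I^-$, with densities of uniformly bounded variation. We call them *uncorrelated* if they share one even density. This includes the symmetrized invariant density of $S$, which has bounded variation [9]. Starting *from a pattern* means that the initial signs are prescribed. We assume

$$b\ge10a,\qquad \mu\ge150\,b/a,\tag{3}$$

with no attempt to optimize the constants, and define

$$g_k=\Bigl(1-\frac1\mu\Bigr)\frac{a}{k(a+b)}\quad(k=1,\dots,4),\qquad g_{\rm e}=g_2 .\tag{4}$$

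**Theorem 1.**

(i) *If $g\le g_{\rm e}$, then $p(t)\ge1/8$ for all $t$ from uncorrelated initial conditions. On the $N\times N$ torus, $N$ even, there are at least $2^{N^2/4}$ disjoint forward-invariant sets with nonempty interior.*

(ii) *If $g_{\rm e}<g\le1/4$, then from uncorrelated initial conditions every spin almost surely flips infinitely often. In particular $p(t)\to0$.*

(iii) *Start from a pattern in which the largest number of opposite neighbors of a site is $k\ge1$. The pattern remains unchanged forever with probability $1$ if $g\le g_k$, and with probability $0$ if $g>g_k$.*

Patterns with $k=1$ consist of parallel straight stripes, because each plaquette has an even number of broken bonds and no two broken bonds share a site. Frozen patterns therefore disappear in two steps. They are extensive up to $g_{\rm e}$, only stripes survive up to $g_1=2g_{\rm e}$, and only the two uniform patterns survive beyond.

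The pinned regime is elementary and does not use (3).

**Lemma 1.** *Let $g\le g_k$, and let each site of a set $A$ have at most $k$ neighbors outside $A$. If $X_r\ge a/\mu$ on $A$ at some time, this remains true at all later times.*

*Proof.* We have $Y_r\ge a$ on $A$ and $Y_r\ge-b$ elsewhere. On $A$, Eq. (1) then gives a new value at least $a-kg(a+b)\ge a/\mu$. ∎

By symmetry the same holds for negative values. Applied to the two sign classes of a pattern, Lemma 1 gives the first half of (iii). Applied to $2\times2$ blocks, each of which has a single sign with probability $1/8$, it gives (i).

For the converse, we must show that the deterministic dynamics actually produces the worst case of Lemma 1, and does so repeatedly. We use the fact that an initial value on the edge of the light cone reaches a given point along a single path. The same idea underlies the theory of permutive cellular automata [10], and a related triangular structure appears in unidirectional CMLs [11].

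A *seam* is a bounded sequence $c(t)\in\mathbb Z+\frac12$ with $|c(t+1)-c(t)|\le1$. A space-time point $(r,t)$ is *upper* if $r_2>c(t)$, and *lower* otherwise. The *parent* of an upper point is $(r+e_2,t-1)$, which is again upper. The parent of a lower point is $(r-e_2,t-1)$, which is again lower. These links partition space-time into finite *lines*. Each line starts from one site at time $0$, moves toward the seam at unit speed, and ends just before crossing it. We order lines by their end time, and lines with equal end times by their initial distance from the seam. Ties are allowed.

**Lemma 2.** *For any local map, the successive values $X_0,X_1,\dots$ on a line satisfy*

$$X_{s+1}=g\,S(X_s)+w_s,\tag{5}$$

*where $w_s$ depends only on the initial values of strictly earlier lines.*

*Proof.* Take an upper point $(r,t)$; lower points are symmetric. Its four inputs other than its parent have the form $(r',t-1)$ with $r'_2\in\{r_2,r_2-1\}$. If such an input is upper, its line starts closer to the seam and ends no later. If it is lower, then $(r'+e_2,t)$ is upper, so its line ends at time $t-1$. In both cases it lies on a strictly earlier line. Induction on time completes the proof. ∎

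Let $\mathcal F_n$ be the $\sigma$-field generated by the initial values in the rows $-n<r_2\le n$. If $c(t)=\frac12$ for $t\le n$, these are exactly the initial values of the lines that end before time $n$, and they determine all values on those lines.

In the rest of the proof of Theorem 1, and in that of Theorem 2, we take $g>g_4$ and set $\rho=3\ell/g$. Condition (3) gives

$$g\mu>34,\qquad \rho<b/10,\qquad\text{and}\quad \rho<b/50\ \text{ if } g>1/9 .\tag{6}$$

A *target of width $\eta$* is a pair of intervals of length $\eta$, one in each band. A point *hits* its target if its value of $Y$ lies in either interval.

**Lemma 3.** *There are constants $K$ and $n_0$, independent of $g$ and of the seam, with the following properties.*

(a) *For finitely many points on distinct lines, the probability that their values of $Y$ lie in given intervals of lengths $\eta_i$ is at most $\prod_iK\eta_i$.*

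(b) *Give targets of widths $\eta_i$ to finitely many points at times $\ge n_0$. Suppose that on each line the targeted points are consecutive, and that all but the last have width $\rho$. Conditionally on the initial values of the lines without targets, all targets are hit with probability at least $\prod_i\eta_i/(4b\mu)$.*

*Proof.* Fix one line and condition on all other initial values, so that the $w_s$ in (5) are constants. We use a standard growth estimate of Lasota–Yorke type [9]. Write the law of $X_s$ as a mixture of uniform laws on intervals $J$, and let $Z_s$ be the mean of $1/|J|$. Slicing the initial density at each height gives such a mixture, with $Z_0$ equal to half its total variation.

The folds of $S$ cut $J$ into at most $2+|J|/\ell$ pieces. A piece $J'$ carries the fraction $|J'|/|J|$ of the mass, and (5) maps it affinely onto an interval of length $g\mu|J'|$. Hence

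$$Z_{s+1}\le\frac{2Z_s+1/\ell}{g\mu}.$$

By (6), $Z_s$ is bounded, and $Z_s\le1/(6\ell)$ for $s\ge n_0$. The density of $X_s$ is at most $Z_s$, and $S$ has finitely many branches on $[-b,b]$. This proves (a) for one line.

For (b), Markov's inequality gives $|J|\ge3\ell$ with probability at least $1/2$ at the first targeted point. Outside the gap $(-a/\mu,a/\mu)$, whose length is less than $\ell$, the real axis is tiled by intervals of length $\ell$ that $S$ maps affinely onto a band. So $J$ contains a tile, and hence an interval of length $\eta/\mu$ that is mapped into the target. Since $|J|\le2b$, this interval has conditional probability at least $\eta/(2b\mu)$. Given that $X_s$ lies in it, $X_{s+1}$ is uniform on an interval of length $g\eta$. This length is $3\ell$ when $\eta=\rho$, so the step can be repeated. This proves (b) for one line.

For several lines, integrate over their initial values from the latest line to the earliest. By Lemma 2, the event on a line does not depend on the initial values of later or tied lines, so the bounds multiply. ∎

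In particular, almost surely no variable is ever exactly zero.

We now choose targets that favor the minus phase; their mirror images favor the plus phase. A point is *$\eta$-low* if $Y\in[a,a+\eta]\cup[-b,-b+\eta]$. It is *low* if it is $\rho$-low, and *strong* if $|Y|\ge b-\rho$. For $g\le1/9$, Eqs. (1), (3) and (6) give two rules.

(A) A minus site that is low or strong is still minus at the next step, because its new value is at most $-(1-4g)(b-\rho)+4gb<0$.

(B) Suppose a site has $Y\le0$ and four low neighbors, at least one of them minus. Then it is minus at the next step, because its new value is at most $g(3a-b+4\rho)<0$.

Near a threshold, a flip takes several steps, during which the site slides down the central branch of $S$. For $g_k<g\le1/9$, put

$$\lambda=(1-4g)\mu,\qquad D=k\mu(a+b)(g-g_k),\qquad \eta_j=\min\Bigl\{\rho,\ \frac{D\lambda^j}{2\mu M}\Bigr\},\tag{7}$$

where $M$ is the least positive integer with $D\lambda^{M-1}\ge2a$.

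**Lemma 4.** *Suppose that $x$ is $\eta_0$-low at time $t_0$. Suppose also that, for $0\le j<M$, its four neighbors are $\eta_j$-low at time $t_0+j$, and at least $k$ of them are minus. Then $Y_x^{t_0+M}\le0$.*

*Proof.* Otherwise, by (B), $X_x>0$ at all times from $t_0$ to $t_0+M$. Put $v_j=a-Y_x^{t_0+j}$, so that $v_0\ge-\eta_0$ and $v_M<a$. Equation (1) gives

$$a-\mu X_x^{t_0+j+1}\ge D+\lambda v_j-4g\mu\,\eta_j .$$

Whenever the right side is positive, $X_x^{t_0+j+1}$ lies in $(0,a/\mu)$, and the left side equals $v_{j+1}$. By induction, for $1\le j\le M$,

$$v_j\ge\lambda^{j-1}\Bigl(D-\lambda\eta_0-4g\mu\sum_{i<j}\eta_i\lambda^{-i}\Bigr)\ge\tfrac12D\lambda^{j-1}.$$

Thus $v_M\ge a$, a contradiction. ∎

The narrow targets of Lemma 4 can be fitted into Lemma 3. Keep the seam just below $x$, at $c=x_2-\frac12$, from time $t_0$ to $t_0+M+1$. For $t_0\le t<t_0+M$, the points $(x\pm e_1,t)$ and $(x-e_2,t)$ are then the last points of their lines, and so is $(x,t_0)$. The point $(x+e_2,t)$ is followed only by $(x,t+1)$. We *release* the points $(x,t)$ with $t_0<t\le t_0+M$, meaning that they get no target. The $4M+1$ points constrained in Lemma 4 then lie on distinct lines, and each is the last targeted point of its line. We call this arrangement an *attempt* at $x$.

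Moving the seam lets us chain attempts together. Let $Q$ be a finite square. The *$k$-closure* of a subset of $Q$ is obtained by repeatedly adding a site of $Q$ that has at least $k$ neighbors in the current set.

**Lemma 5.** *Let $g_k<g\le1/9$, and assign a sign $s(\xi)$ to each pattern $\xi$ on $Q$. There are $T$ and $\kappa>0$ such that, for all $n\ge n_0$, the following has conditional probability at least $\kappa$ given $\mathcal F_n$. With $\xi=\sigma^n|_Q$, all sites in the $k$-closure of $\{\xi=s(\xi)\}$ have sign $s(\xi)$ at time $n+T$.*

*Proof.* Let $Q'$ be $Q$ together with its neighbors. Choose $m>n$, with $m-n$ independent of $n$, such that for the seam $c=\frac12$ all lines through $Q'\times\{n\}$ end before time $m$. Every seam below equals $\frac12$ up to time $m$.

First, give the target "strong" to each point of $Q'\times[n,\infty)$ whose line ends before $m$. By Lemma 3(b), these targets are all hit with conditional probability at least some $\kappa_1>0$ given $\mathcal F_n$. This event and the pattern $\xi$ are both $\mathcal F_m$-measurable.

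Next, condition on $\mathcal F_m$, so that $\xi$ is known. By symmetry, suppose that $s(\xi)$ is minus. List the sites $x_1,\dots,x_q$ in the order in which the closure adds them. After time $m$, move the seam so as to make attempts at $x_1,\dots,x_q$ in turn, at least two steps apart. They can all be completed before $n+T$, with $T$ independent of $n$ and $\xi$. Give the target "low" to every point of $Q'\times[n,n+T]$ that has no target yet and is not released.

These new targets lie on lines ending at times $\ge m$, and they satisfy the hypotheses of Lemma 3(b). Since there are finitely many patterns, they are all hit with conditional probability at least some $\kappa_2>0$ independent of $n$ and $\xi$.

Suppose both families of targets are hit. By (A), the minus sites of $\xi$ stay minus. Assume that $x_1,\dots,x_{i-1}$ are minus from the step after their attempts onward. Then $x_i$ has at least $k$ minus neighbors throughout its own attempt. By Lemma 4 and (B), it is minus one step after that attempt. From then on it is low, so (A) keeps it minus. Take $\kappa=\kappa_1\kappa_2$. ∎

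For $g>1/9$ a simpler argument suffices. Give the target "low" to all of $Q'\times[n,n+T]$, where $T$ is the lattice diameter of $Q$. By Lemma 3(b), these targets are hit with conditional probability at least some $\kappa>0$ given $\mathcal F_n$. Any site of $Q$ with a minus neighbor then takes a new value at most

$$a+\rho-g(a+b)<b/50-b/45<0 .$$

So if $Q$ contains a minus spin at time $n$, each site of $Q$ is minus at some time in $[n,n+T]$.

*End of the proof of Theorem 1.* Let $E$ be an event stating that finitely many sites of $Q$ keep prescribed signs, not all equal, from some time $t_1$ on. By Lévy's zero-one law, $P(E\mid\mathcal F_n)\to\mathbf 1_E$ almost surely. Hence $P(E)=0$ as soon as $P(E\mid\mathcal F_n)\le1-\kappa$ for all large $n$. For $g>1/9$, the preceding paragraph gives this bound for every such event. For $g\le1/9$ we use Lemma 5.

For (iii), let $Q$ contain a site $x$ with $k$ opposite neighbors, together with those neighbors. Let $E$ state that the pattern on $Q$ never changes. Since $x$ belongs to the $k$-closure of the opposite sign, Lemma 5 gives $P(E)=0$ for $g>g_k$.

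For (ii), we adapt the strategy of Nanda, Newman and Stein for the zero-temperature Ising model [12]. Suppose a spin is eventually constant with positive probability. The initial law is symmetric, and ergodic under each of the two coordinate shifts. Almost surely, each axis therefore contains both eventually plus and eventually minus sites. By countability, there are sites $x^\pm$ in one row, sites $y^\pm$ in one column, and a time $t_1$ such that

$$E=\{\sigma^t_{x^\pm}=\sigma^t_{y^\pm}=\pm1\ \text{ for all }t\ge t_1\}$$

has positive probability. Let $Q$ contain these four sites. We claim that, in any pattern on $Q$ with these four signs, the 2-closure of one sign contains one of the four sites carrying the other sign.

Let $C$ be the 2-closure of the minus sites, and suppose it contains neither $x^+$ nor $y^+$. Like every 2-closure, $C$ is a union of rectangles at mutual lattice distance at least $3$ [13]. All sites of $Q\setminus C$ are plus. The rectangle containing $x^-$ does not span the width of $Q$, since it misses $x^+$. Likewise, the rectangle containing $y^-$ does not span the height.

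If the first spanned the height and the second the width, they would intersect and hence coincide, which is impossible. So one of them spans neither direction, and it is bordered by plus sites along two adjacent sides. The 2-closure of the plus sites fills this rectangle, starting from that corner, and so contains $x^-$ or $y^-$. This proves the claim.

Choose $s(\xi)$ according to the claim. Lemma 5 with $k=2$ then gives $P(E)=0$, a contradiction. ∎

We next determine how slowly the system moves just above threshold. Put $\delta=g-g_{\rm e}$ and

$$\Gamma(\delta)=\frac{2\ln^2\delta}{\ln[(1-4g_{\rm e})\mu]} .\tag{8}$$

**Theorem 2.** *Start from an $R\times R$ square of plus spins, $R\ge3$, in a sea of minus spins. Let $\tau$ be the first time at which a spin of the square flips. As $\delta\downarrow0$, uniformly in $R$,*

$$\ln\mathbb E\,\tau=\Gamma(\delta)+O\bigl(|\ln\delta|\,\ln|\ln\delta|\bigr).\tag{9}$$

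*Moreover, there is a constant $C$ such that, for small $\delta$ and uncorrelated initial conditions, $p(t)\ge2^{-9}$ for all $t\le\exp[\Gamma(\delta)-C|\ln\delta|]$.*

*Proof.* Use (7) with $k=2$. Then $D=2\mu(a+b)\delta$ and $\lambda=(1-4g_{\rm e})\mu+O(\delta)$. For any integer $M'=|\ln\delta|/\ln\lambda+O(1)$, and in particular for $M$,

$$4\sum_{j=0}^{M'-1}\ln(\delta\lambda^j)=-\Gamma(\delta)+O(|\ln\delta|).\tag{10}$$

*Upper bound on $\tau$.* Since $g<g_1$, Lemma 1 keeps the sea minus, so a corner $x$ always has two minus neighbors. Translate $x$ into row $1$ and take $c=\frac12$. By Lemma 4, if the $4M+1$ targets of an attempt starting at $t_0\ge n_0$ are hit, then $\tau\le t_0+M$.

This event is $\mathcal F_{t_0+M+1}$-measurable. By Lemma 3(b), its conditional probability given $\mathcal F_{t_0}$ is at least

$$q_-=\frac{\eta_0}{4b\mu}\prod_{j<M}\Bigl(\frac{\eta_j}{4b\mu}\Bigr)^4 .$$

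Repeating the attempt every $M+1$ steps gives $\mathbb E\,\tau\le n_0+(M+1)/q_-$. For $j<M$, $D\lambda^j$ is bounded, so $\eta_j$ is at least a constant times $\delta\lambda^j/M$. Equation (10) now gives the upper bound in (9).

*Lower bound on $\tau$.* This part holds whatever the spins outside the square. A non-corner site has at most one neighbor outside the square and at least one non-corner neighbor inside it. As long as the corners are positive, its new value is therefore, by induction, at least $a-g(3a+b)$. This exceeds $a/\mu$ for small $\delta$, because $3a+b<2(a+b)$. So non-corner sites keep $Y\ge a$, and the first flip occurs at a corner $x$.

Put $u_t=a-\mu X_x^t$. Let $\epsilon_t$ be the sum of $Y^t-a$ over the two inner neighbors of $x$ and of $Y^t+b$ over its two outer neighbors. All four terms are nonnegative. For $t<\tau$ we have $Y_x^t\ge a-u_t^+$, where $u^+=\max(u,0)$. Hence

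$$u_{t+1}\le D+\lambda u_t^+-g\mu\,\epsilon_t .$$

We have $u_0\le0$ and $u_\tau>a$. Let $t_*$ be the last time before $\tau$ with $u_{t_*}\le0$. For $1\le j\le\tau-t_*$, induction gives

$$0<u_{t_*+j}\le D(1+\lambda+\dots+\lambda^{j-1})\le D\lambda^j,\qquad g\mu\,\epsilon_{t_*+j-1}\le D\lambda^j .$$

In particular $\tau-t_*\ge M':=\lceil\ln(a/D)/\ln\lambda\rceil$. For each $j\le M'$, the values of $Y$ at the four neighbors of $x$ at time $t_*+j-1$ thus lie in prescribed intervals of length $D\lambda^j/(g\mu)$.

With the seam fixed just below $x$, these $4M'$ points lie on distinct lines. Apply Lemma 3(a), and sum over the corner and over $t_*$. This gives

$$P(\tau\le t)\le4t\,q_+,\qquad q_+=\prod_{j=1}^{M'}\Bigl(\frac{KD\lambda^j}{g\mu}\Bigr)^4=e^{-\Gamma(\delta)+O(|\ln\delta|)} .$$

So $P(\tau>t)\ge1/2$ for $t\le1/(8q_+)$, which proves the lower bound in (9). Finally, the $3\times3$ block around the origin initially has a single sign with probability $2^{-8}$. Applying the same estimate to this block gives the bound on $p(t)$. ∎

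Squared logarithms of this kind are known in the tails of stationary densities of maps driven by bounded noise [14]. Here the noise is generated by the lattice itself, and each of the four neighbors contributes one quarter of $\Gamma$.

We finally turn to the growth exponent, measured as in [4] by the lifetime of a droplet. Normal growth, $\phi=1/2$, corresponds to a lifetime $R^{2+o(1)}$ for a droplet of side $R$. This law is known for the zero-temperature stochastic Ising model [15] and for synchronous majority dynamics [16]. To obtain it for the deterministic system (1), we use a second local map, for which Lemma 2 yields exact independence.

Let $b\ge10a$, and let $G$ be a compact subinterval of $\bigl(\frac{a}{2a+2b},\frac{a}{7a+b}\bigr)$. Take a small $\varepsilon>0$ and an integer $N\ge1$, and put $\omega=\varepsilon/N$. Let $S$ now be the odd map that has period $\omega$ on $X>0$, and sends the two halves of each period affinely onto $[a,a+\varepsilon]$ and $[b-\varepsilon,b]$, respectively. This map has slope $2N$ and preserves signs. It also preserves the uniform law on the union of these two intervals, from which we draw the initial magnitudes independently.

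**Theorem 3.** *Let $\varepsilon$ be small enough, depending only on $a$, $b$ and $G$. For every $N$, and every $g\in G$ that is a multiple of $1/N$, the time $T_R$ at which an $R\times R$ plus droplet in a minus sea disappears satisfies*

$$\lim_{R\to\infty}P\Bigl(\frac{R^2}{100\ln R}\le T_R\le110R^2\Bigr)=1 .$$

The admissible couplings form a grid that is as fine as desired when $N$ is large.

*Proof.* Mark a point *light* if $|Y|\le a+\varepsilon$, and *heavy* otherwise. Replacing each $|Y|$ by $a$ or $b$ accordingly changes the right side of (1) by at most $\varepsilon$. Multiply this idealized value by the current spin of the site. The product is:

- at least $(1-8g)b>0$ if the site is heavy;
- at most $a-2g(a+b)<0$ if the site is light, and its heavy opposite neighbors outnumber its heavy like neighbors by at least two;
- at least $a-g(7a+b)>0$ in all other cases.

Choose $\varepsilon$ smaller than the moduli of these three bounds on $G$. Then $X$ never vanishes, and a spin flips exactly in the second case.

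We claim that the marks are independent fair coins throughout space-time. Fix a line and condition on all other initial values. Suppose $X_s$ is uniform on an interval that avoids $0$ and whose length is a multiple of $\omega$. Its mark is then fair, and given the mark, $S(X_s)$ is uniform on an interval of length $\varepsilon$. By (5), $X_{s+1}$ is uniform on an interval of length $g\varepsilon=(gN)\omega$, which again avoids $0$. The law of $X_0$ is a mixture of two such uniform laws, so the marks on the line are independent and fair. Integrating over lines in order, as in Lemma 3, proves the claim.

The spins thus follow a stochastic automaton. Two copies of it driven by the same marks stay ordered, since the new spin is the sign of a sum of old spins with positive weights. A site with at most one opposite neighbor never flips. A site with exactly two flips with probability $1/32$, namely when those two are heavy while it and its other two neighbors are light. Two adjacent opposite sites of this kind cannot flip together, since each would have to be both light and heavy.

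We now use the standard height representation of a corner [15]. Start the automaton with plus spins on the quadrant $r_1,r_2\ge1$ and minus spins elsewhere. The minus sites inside the quadrant always form a Young diagram. Let $H_t(z)$ be $|z|$ plus twice the number of these sites on the diagonal $r_1-r_2=z$. This path has steps $\pm1$. Its local minima rise by $2$ and its local maxima fall by $2$, each with probability $1/32$, and neighboring extrema never move together. Hence

$$H_{t+1}(z)=H_t(z)+\tfrac1{32}\bigl[H_t(z+1)+H_t(z-1)-2H_t(z)\bigr]+\zeta_t(z).\tag{11}$$

Here the $\zeta_t(z)$ are martingale differences bounded by $2$, and are conditionally independent when $|z-z'|\ge3$. Let $W_t$ be the random walk that steps by $+1$ and by $-1$ with probability $1/32$ each, and otherwise stays put. Solving (11) gives

$$\mathbb E H_t(z)=\mathbb E|z+W_t|,\qquad {\rm Var}\,H_t(0)\le20\sum_{s<t}\sum_zP(W_s=z)^2=O(\sqrt t).$$

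Since $\mathbb E|W_t|\sim\sqrt{t/(8\pi)}$ and $110>32\pi$, Chebyshev's inequality gives $H_t(0)\ge2R$ at $t=110R^2$ with probability tending to $1$. The diagram then contains $[1,R]^2$. A droplet started on $[1,R]^2$ never leaves that square, and is always contained in the plus set of the quadrant evolution. It has therefore disappeared.

For the lower bound, take $z=\lfloor R/3\rfloor$ and $t=R^2/(100\ln R)$. For $s\le t$, Hoeffding's inequality gives

$$P\bigl(H_s(\pm z)>z\bigr)\le\mathbb E(W_s-z)^+\le t\,e^{-z^2/(2t)} .$$

The sum over $s\le t$ is at most $R^{4-50/9+o(1)}$, which tends to $0$. So, with probability tending to $1$, the diagram stays inside $[1,z]^2$ until time $t$. Apply this to the four quadrants determined by the corners of the droplet, using the same marks. While all four diagrams remain this small they do not interact, and the droplet is the square with these diagrams removed. It is therefore still present at time $t$. ∎

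The persistence criterion of [3] thus defines a sharp threshold for steep maps, given by (4). Some frozen patterns survive it, since stripes remain pinned up to $2g_{\rm e}$. The approach to $g_{\rm e}$ differs from the power laws fitted in [3,4]: by Theorem 2, persistence stays on a plateau for longer than any power of $1/(g-g_{\rm e})$, although it eventually vanishes. For such maps, a simulation of limited duration can easily overestimate the threshold. Theorem 3 establishes, in a deterministic CML at fixed parameters, the normal droplet law inferred numerically in [4].

Several questions remain open. For the single-fold map with $\mu=1.9$, only Lemma 1 applies. It gives pinning for $g\le0.0215$, far below the measured threshold, so we do not expect (4) to be sharp at small slopes. We have not determined $\theta$, or proved the growth law from uncorrelated initial conditions. Extending Theorem 3 to the continuous maps (2) would require control of the correlations that the second family of maps eliminates.
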